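\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pair correlation and the triangle inequality]{Poissonian pair correlation implies equidistribution:\\ a proof by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger proved that a sequence in $\T^d$ with Poissonian pair correlation in the Euclidean norm is uniformly distributed. We give a half-page proof using only the triangle inequality and Cauchy--Schwarz. The idea is to intersect balls of very different sizes, for which the trivial bound on the overlap loses almost nothing. The proof works for every norm. A small change shows that the hypothesis is needed only on an arbitrary unbounded set of radii, which answers a question of Steinerberger. We also give a short proof of his exponential sum estimate, with an explicit constant.
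\end{abstract}

\maketitle

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^d$, and let $\omega$ be the volume of its unit ball. The torus $\T^d=\R^d/\Z^d$ carries the metric $\dist(x,y)=\min_{p\in\Z^d}\|x-y-p\|$ and Lebesgue measure $|\cdot|$. For a sequence $(x_n)$ in $\T^d$, put
\[
P_N(s)=\frac1N\,\#\bigl\{1\le m\ne n\le N:\ \dist(x_m,x_n)\le sN^{-1/d}\bigr\}
\]
and $\mu_N(A)=\frac1N\#\{n\le N: x_n\in A\}$. The sequence has \emph{Poissonian pair correlation} if $P_N(s)\to\omega s^d$ for every $s>0$. It is \emph{uniformly distributed} if $\mu_N(A)\to|A|$ for every box $A$. We shall use only the upper bound
\begin{equation}\label{H}
\limsup_{N\to\infty}P_N(s)\le \omega s^d .
\end{equation}

\subsection*{Known results}
For $d=1$, Aistleitner, Lachmann and Pausinger \cite{ALP} and, independently, Grepstad and Larcher \cite{GL} showed that Poissonian pair correlation implies uniform distribution. Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{HKLSU} treated the maximum norm. The Euclidean case is the main theorem of Steinerberger \cite[Theorem 1]{St}. He deduced it from an estimate for the sums $S_N(\ell)=\frac1N\sum_{n\le N}e^{2\pi i\langle \ell,x_n\rangle}$, $\ell\in\Z^d$: if the Euclidean pair correlation is Poissonian for $0<s<t$, then
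\begin{equation}\label{diamond}
\limsup_{N\to\infty}\sum_{1\le\|\ell\|_2\le N^{1/d}/t}|S_N(\ell)|^2\le \frac{c_d}{t^d}.
\end{equation}

Marklof \cite{M} proved uniform distribution under \eqref{H} without Fourier analysis, by estimating the variance of the number of points in a random ball. His argument also covers manifolds. Short one-dimensional proofs of the Fourier and variance types are given by Cohen \cite{C} and by Hauke and Zafeiropoulos \cite[\S3]{HZ}, respectively. There are also proofs using the heat kernel \cite{St17,GS}.

The simplest proofs known to me are those in \cite{St}, \cite[Appendix]{M} and, for $d=1$, \cite{C,HZ}. All rest on the overlap $h(z)=|B\cap(B+z)|$ of two \emph{equal} balls, and all take the following steps.
\begin{enumerate}
\item[(a)] Check that $h$ is a continuous function of $\|z\|$ alone. For $d\ge2$ this uses rotation invariance, and it fails for cubes.
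\item[(b)] Extend the hypothesis from pair counts to the test function $h$ by an approximation argument. This needs radii that fill an interval more and more densely.
\item[(c)] Evaluate $\int h$, so that the main terms cancel.
\item[(d)] Conclude by Plancherel's theorem and Weyl's criterion, or by Cauchy--Schwarz.
\end{enumerate}

\subsection*{What is new}
The main contribution is a proof of the following theorem without steps (a), (b) and (c). They are replaced by the fact that an intersection of two balls is no larger than the smaller ball, followed by an average over finitely many radii. No overlap is computed, no test function is approximated, and there is no Fourier analysis.

\begin{theorem}\label{main}
Let $\|\cdot\|$ be any norm on $\R^d$. If \eqref{H} holds for every positive integer $s$, then $(x_n)$ is uniformly distributed.
\end{theorem}

This contains \cite[Theorem 1]{St} and the corresponding theorem of \cite{HKLSU}. I have not seen the statement for general norms elsewhere. Section~\ref{sec:main} is the entire proof.

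Steinerberger \cite[\S2.3]{St} notes that his argument needs the hypothesis only at radii $s_1<s_2<\cdots$ with $\max_{i\le j}(s_{i+1}-s_i)=o(s_{j+1})$, and he leaves open whether this condition is necessary. Once step (b) is gone, it is easy to see that it is not.

\begin{theorem}\label{sparse}
Let $\|\cdot\|$ be any norm on $\R^d$. If \eqref{H} holds for all $s$ in some unbounded subset of $(0,\infty)$, then $(x_n)$ is uniformly distributed.
\end{theorem}

Unboundedness cannot be dropped: for $d=1$, no bounded set of radii suffices \cite[Theorem 3]{HZ}.

Theorems \ref{main} and \ref{sparse} do not use \eqref{diamond}. To recover the quantitative form of Steinerberger's result as well, we prove the following.

\begin{theorem}\label{exp}
Let the norm be Euclidean, let $r>0$, and suppose that \eqref{H} holds for $0<s\le 2r$. Then
\[
\limsup_{N\to\infty}\sum_{1\le\|\ell\|_2\le N^{1/d}/(8r)}|S_N(\ell)|^2\le\frac{2}{\omega r^d}.
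\]
In particular, $r=t/8$ gives \eqref{diamond} with $c_d=2\cdot 8^d/\omega$.
\end{theorem}

For Theorem \ref{exp} the strategy is that of \cite{St,M}. The simplification there is that one exact identity carries out (a)--(c), and that no Bessel functions are needed.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $B_n(r)\subset\T^d$ be the closed ball with centre $x_n$ and radius $rN^{-1/d}$. For fixed $r$ and large $N$, its volume is $\omega r^d/N$. Spread a mass $1/N$ evenly over each of these balls:
\[
u_r=\frac1{\omega r^d}\sum_{n=1}^N\mathbf 1_{B_n(r)},\qquad \int_{\T^d}u_r=1 .
\]

\smallskip\noindent\textbf{Step 1: two radii.}
Let $r\le R$. By the triangle inequality, $B_m(r)$ meets $B_n(R)$ for at most $N+NP_N(r+R)$ pairs $(m,n)$, including those with $m=n$. Each intersection has volume at most $|B_m(r)|=\omega r^d/N$. Hence
\begin{equation}\label{key}
\int u_ru_R\le\frac{1+P_N(r+R)}{\omega R^d}.
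\end{equation}
For integers $r\le R$, the hypothesis now gives
\[
\limsup_{N\to\infty}\int u_ru_R\le \frac1{\omega R^d}+\Bigl(1+\frac rR\Bigr)^d .
\]

\smallskip\noindent\textbf{Step 2: average.}
Fix an integer $k\ge2$ and put $u=\frac1k(u_k+u_{k^2}+\dots+u_{k^k})$. Then $\int u^2$ is the mean of $k^2$ integrals $\int u_ru_R$ with $k\le r\le R$. Of these, $k$ have $r=R$, and the rest have $r/R\le1/k$. Since $\int(u-1)^2=\int u^2-1$, we get
\[
\limsup_{N\to\infty}\int(u-1)^2\le
\varepsilon_k:=\frac1{\omega k^d}+\frac{2^d}{k}+\Bigl(1+\frac1k\Bigr)^d-1,
\]
and $\varepsilon_k\to0$ as $k\to\infty$.

\smallskip\noindent\textbf{Step 3: count.}
Let $A$ be a box or the complement of a box. Let $A_N$ be its closed neighbourhood of radius $k^kN^{-1/d}$, so that $|A_N|\to|A|$. If $x_n\in A$, then all of the mass $1/N$ that $x_n$ contributes to $u$ lies in $A_N$. By Cauchy--Schwarz,
\[
\mu_N(A)\le\int_{A_N}u\le|A_N|+\Bigl(\int(u-1)^2\Bigr)^{1/2}.
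\]
Letting $N\to\infty$ and then $k\to\infty$ gives $\limsup_N\mu_N(A)\le|A|$. This holds for every box and for its complement, so $\mu_N(A)\to|A|$. \qed

\begin{remark}
Smoothing the points and finishing with Cauchy--Schwarz follows \cite{M,HZ}. Step 2 is the computation behind the weak law of large numbers. The new point is to use \emph{unequal} radii in \eqref{key}. For $r=R$ that bound loses a factor of about $2^d$, which is why the earlier proofs need the exact overlap. For $r\ll R$ the loss disappears.
\end{remark}

\section{Sparse radii: proof of Theorem \ref{sparse}}

Only the choice of radii in Step 2 changes. Fix $k\ge2$. Choose $r_1,\dots,r_k$ with $r_1\ge k$ and $r_{j+1}\ge kr_j$ such that \eqref{H} holds at each $s_j=(1+1/k)r_j$. This is possible because the set of admissible $s$ is unbounded. Put
\[
Q_j=\frac{1+P_N(s_j)}{\omega r_j^d},\qquad\text{so that}\qquad
\limsup_{N\to\infty}Q_j\le\beta_k:=\frac1{\omega k^d}+\Bigl(1+\frac1k\Bigr)^d .
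\]
If $i<j$, then $r_i+r_j\le s_j$. Since $P_N$ is nondecreasing, \eqref{key} gives $\int u_{r_i}u_{r_j}\le Q_j$.

For the diagonal terms, cover the unit ball of $\R^d$ by $C$ balls of radius $1/2$, where $C$ depends only on the norm. Then $u_r$ is at most $2^{-d}$ times a sum of $C$ translates of $u_{r/2}$. Apply the triangle inequality in $L^2$, and then \eqref{key} with both radii equal to $r_j/2$:
\[
\int u_{r_j}^2\le \frac{C^2}{4^d}\int u_{r_j/2}^2
\le \frac{C^2}{2^d}\cdot\frac{1+P_N(r_j)}{\omega r_j^d}\le C^2Q_j .
\]
Thus $u=\frac1k(u_{r_1}+\dots+u_{r_k})$ satisfies
\[
\limsup_{N\to\infty}\int(u-1)^2\le\Bigl(1+\frac{C^2}k\Bigr)\beta_k-1,
\]
which tends to $0$ as $k\to\infty$. Step 3, with $r_k$ in place of $k^k$, completes the proof. \qed

\begin{remark}
Both proofs also cover the weak pair correlations of \cite[\S2.2]{St}. Let $M=M_N\to\infty$ with $M\le N$. Use the scale $M^{-1/d}$ instead of $N^{-1/d}$, and multiply the formulas defining $P_N$ and $u_r$ by $M/N$. Then $\int u_r=1$ still holds, and \eqref{key} holds with $M/N\le 1$ in place of the term $1$. The rest is unchanged.
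\end{remark}

\section{The exponential sum estimate: proof of Theorem \ref{exp}}

Let $B\subset\R^d$ be the Euclidean ball of radius $r$ about $0$, and let $v=\omega r^d$. The lens $B\cap(B+z)$ consists of two congruent caps, each cut from a ball of radius $r$ by a hyperplane at distance $\|z\|_2/2$ from its centre. Writing $y_1$ for the first coordinate of $y$, we can state this classical fact as
\begin{equation}\label{caps}
|B\cap(B+z)|=\int_B\mathbf 1\bigl[\,\|z\|_2\le2|y_1|\,\bigr]\,dy .
\end{equation}
Integrating \eqref{caps} over $z\in\R^d$ gives
\[
v^2=\int_B\omega\,(2|y_1|)^d\,dy .
\]
Now take $N$ so large that $rN^{-1/d}<1/4$. Then $N\,|B_m(r)\cap B_n(r)|$ equals \eqref{caps} with $\|z\|_2=N^{1/d}\dist(x_m,x_n)$. Summing over $m$ and $n$ gives
\[
v^2\int u_r^2=\int_B\bigl(1+P_N(2|y_1|)\bigr)\,dy .
\]
Subtracting the two formulas yields the identity
\begin{equation}\label{identity}
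\int(u_r-1)^2=\frac1v+\frac1{v^2}\int_B\Bigl(P_N(2|y_1|)-\omega\,(2|y_1|)^d\Bigr)dy .
\end{equation}
The last integrand is at most $P_N(2r)$, which is bounded in $N$. By \eqref{H}, its upper limit is at most $0$ whenever $y_1\neq0$. Fatou's lemma therefore gives
\[
\limsup_{N\to\infty}\int(u_r-1)^2\le \frac1v .
\]

For $\ell\in\Z^d\setminus\{0\}$, the symmetry $B=-B$ gives
\[
\int_{\T^d}(u_r(x)-1)\,e^{2\pi i\langle\ell,x\rangle}\,dx
=S_N(\ell)\cdot\frac1v\int_B\cos\frac{2\pi\langle\ell,y\rangle}{N^{1/d}}\,dy .
\]
If $\|\ell\|_2\le N^{1/d}/(8r)$, the angle is at most $\pi/4$ in absolute value, so the cosine is at least $1/\sqrt2$. By Bessel's inequality,
\[
\sum_{1\le\|\ell\|_2\le N^{1/d}/(8r)}|S_N(\ell)|^2\le2\int(u_r-1)^2 ,
\]
and the upper limit of the right side is at most $2/v$. \qed

\begin{remark}
For a sequence in $\T$ with Poissonian pair correlation, take $r=t$ and use $|S_N(-\ell)|=|S_N(\ell)|$. This gives the explicit one-dimensional bound of \cite{St}, namely $\limsup_N\sum_{1\le\ell\le N/(8t)}|S_N(\ell)|^2\le 1/(2t)$.
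\end{remark}

\begin{thebibliography}{9}

\bibitem{ALP} C. Aistleitner, T. Lachmann and F. Pausinger, \emph{Pair correlations and equidistribution}, J. Number Theory \textbf{182} (2018), 206--220.

\bibitem{C} A. Cohen, \emph{Poissonian correlation of higher order differences}, arXiv:2003.05421.

\bibitem{GS} P. J. Grabner and T. A. Stepanyuk, \emph{Poissonian pair correlation on manifolds via the heat kernel}, arXiv:1904.08286.

\bibitem{GL} S. Grepstad and G. Larcher, \emph{On pair correlation and discrepancy}, Arch. Math. \textbf{109} (2017), 143--149.

\bibitem{HZ} M. Hauke and A. Zafeiropoulos, \emph{Weak Poissonian correlations}, Ann. Mat. Pura Appl. \textbf{203} (2024), 2711--2740; arXiv:2112.11813.

\bibitem{HKLSU} A. Hinrichs, L. Kaltenb\"ock, G. Larcher, W. Stockinger and M. Ullrich, \emph{On a multi-dimensional Poissonian pair correlation concept and uniform distribution}, Monatsh. Math. \textbf{190} (2019); arXiv:1809.05672.

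\bibitem{M} J. Marklof, \emph{Pair correlation and equidistribution on manifolds}, Monatsh. Math. \textbf{191} (2020); arXiv:1903.00670.

\bibitem{St17} S. Steinerberger, \emph{Localized quantitative criteria for equidistribution}, Acta Arith. \textbf{180} (2017), 183--199.

\bibitem{St} S. Steinerberger, \emph{Poissonian pair correlation in higher dimensions}, J. Number Theory \textbf{208} (2020); arXiv:1812.10458.

\end{thebibliography}

\end{document}
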